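# Containment of Probabilistic Automata Beyond the Unambiguous Case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether a $k$-ambiguous probabilistic automaton is contained in an $\ell$-ambiguous one. Daviaud, Jurdziński, Lazić, Mazowiecki, Pérez and Worrell proved this decidable, subject to Schanuel's conjecture, when $k=1$ or $\ell=1$. Under the same hypothesis we prove it decidable for $\ell\le 3$ and every $k$. For each remaining pair $(k,\ell)$, we show that an algorithm would solve a problem of Diophantine approximation for which no method is known to us. For $k=2$ the missing ingredient is a weak measure of algebraic independence of logarithms, and we prove that such a measure gives decidability for every $\ell$. For $k\ge3$ and $\ell\geq 4$, an algorithm would make the Subspace Theorem bound for sums of three $S$-units effective. Finally, for all $k$ and $\ell$ we decide containment up to an arbitrarily small multiplicative gap.

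## 1. Introduction

A probabilistic automaton (PA) $\mathcal A$ assigns to each word $w$ a probability of acceptance $[\![\mathcal A]\!](w)$. The containment problem asks whether two given automata satisfy $[\![\mathcal A]\!](w)\le[\![\mathcal B]\!](w)$ for all $w$. It is undecidable even when $[\![\mathcal B]\!]$ is constant, which is the emptiness problem [16].

One way to recover decidability is to bound the *ambiguity*, the number of accepting runs on a word. Emptiness is decidable for finitely ambiguous PA [7]. Daviaud et al. [4] showed that it is undecidable for linear ambiguity. They also proved, subject to Schanuel's conjecture, that containment is decidable when one automaton is unambiguous and the other finitely ambiguous. They left open the case of two finitely ambiguous automata. For that case, Chistikov, Kiefer, Murawski and Purser [3, Theorem 9.2] decide, under the same conjecture, whether $[\![\mathcal A]\!]\le c\,[\![\mathcal B]\!]$ for *some* constant $c$.

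A proof of Schanuel's conjecture was announced by OpenAI in December 2026, as reported in [13, Remark 1]. We keep the conjecture as an explicit hypothesis. Granting that proof, Theorems 1 and 3 below are unconditional.

**Containment in a 3-ambiguous automaton.** Our main result allows both automata to be ambiguous.

**Theorem 1.** *Assume Schanuel's conjecture. Then $[\![\mathcal A]\!]\le[\![\mathcal B]\!]$ is decidable for $\mathcal A$ finitely ambiguous and $\mathcal B$ 3-ambiguous.*

**Containment of a 2-ambiguous automaton.** In the other direction we need a further hypothesis, $(\mathrm M_\infty)$, stated in Section 2.2. It asks for an effective lower bound $e^{-\varepsilon H}$ on polynomials of fixed degree and height $H$ in logarithms of algebraic numbers.

**Theorem 2.** *Assume Schanuel's conjecture and $(\mathrm M_\infty)$. Then $[\![\mathcal A]\!]\le[\![\mathcal B]\!]$ is decidable for $\mathcal A$ 2-ambiguous and $\mathcal B$ finitely ambiguous.*

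**Gap containment.** With a multiplicative gap, every finite ambiguity can be handled.

**Theorem 3.** *Assume Schanuel's conjecture. Given finitely ambiguous $\mathcal A,\mathcal B$ and a rational $\varepsilon>0$, one can either find a word $w$ with $[\![\mathcal A]\!](w)>[\![\mathcal B]\!](w)$ or certify that $[\![\mathcal A]\!]\le(1+\varepsilon)[\![\mathcal B]\!]$.*

**Hardness.** By *$(k,\ell)$-containment* we mean the problem for $k$-ambiguous $\mathcal A$ and $\ell$-ambiguous $\mathcal B$. Theorem 1 and [4] cover all pairs except those with $k\ge2$ and $\ell\ge4$. The next result, which is unconditional, explains this boundary. Write $\langle y\rangle$ for the distance from $y$ to the nearest integer.

**Theorem 4.**

(a) *Suppose that $(2,4)$-containment is decidable. Given $N\geq 1$ and distinct primes $p_1,q_1,p_2,q_2$, put $\omega=\frac{\log p_1\log q_1}{\log p_2\log q_2}$. Then an algorithm distinguishes the case that $\langle m\omega\rangle<4^{-m}$ for some integer $m\ge N$ from the case that $\langle m\omega\rangle\ge2^{-m}$ for all integers $m\ge N$.*

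(b) *Suppose that $(3,4)$-containment is decidable. Given a finite set $S$ of primes and a rational $\varepsilon>0$, one can then compute $c>0$ such that*
$$|u-v-w|\ge c\,u^{1-\varepsilon}$$
*for all positive integers $u,v,w$ with prime factors in $S$ and $u\notin\{v,w,v+w\}$.*

In (a), the irrationality of $\omega$ is already an instance of the four exponentials conjecture, and we know of no irrationality measure for it. In (b), the constant $c$ exists by a theorem of Evertse [5] and of van der Poorten and Schlickewei [17]. Their proofs use the Subspace Theorem and are ineffective.

Theorem 4 is not an undecidability result. Exact containment for arbitrary finitely ambiguous automata remains open.

**Method.** From [4] we take the translation into exponential inequalities, the use of the theory of real exponentiation, and rounding along a cone by Kronecker's theorem, which goes back to [12]. Baker's and Kronecker's theorems were combined in [11] to solve linear inequalities in powers of two bases.

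The argument of [4] relies on the set of real solutions being convex, which fails here. For example, with $u=2^x3^{-y}$, the inequality
$$2u+5^{-x}>1+u^2$$
describes an exponentially narrowing neighbourhood of a half-line of irrational slope. We show that, in the cases we treat, such narrow regions are centred on algebraic values of monomials such as $u$. Then either a lower bound for logarithms excludes the region, or there is enough freedom to steer an integer point into it.

**Organisation of the paper.** Section 2 collects definitions and classical results, and Section 3 restates containment arithmetically. Section 4 gives the procedure behind Theorems 1–3 and proves Theorem 3. Sections 5, 6 and 7 prove Theorems 1, 2 and 4.

## 2. Preliminaries

**Notation.** Let $\mathcal L=\{\log q: q\in\mathbb Q_{>0}\}$. Let $\Lambda$ be the $\mathbb Q$-vector space of real logarithms of positive algebraic numbers. Let $\mathbb K$ be the field of real numbers algebraic over $\mathbb Q(\Lambda)$.

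A subspace of $\mathbb R^n$ is *rational* if it has a basis in $\mathbb Q^n$. The *rational hull* of a set is the least rational subspace containing it. The height $H(Q)$ of a polynomial is the largest absolute value of its coefficients. We put $\psi(y)=e^y-1-y\ge0$.

### 2.1. Probabilistic automata and ambiguity

We follow the conventions of [4]. A PA has finitely many states, some of them final, and nonnegative rational initial and transition probabilities. The initial probabilities sum to at most $1$, as do those of the transitions leaving a given state on a given letter.

The probability of a run is the product of its initial and transition probabilities. A run is *accepting* if it has positive probability and ends in a final state. The value $[\![\mathcal A]\!](w)$ is the total probability of the accepting runs on $w$. The automaton is *$k$-ambiguous* if no word has more than $k$ accepting runs. It is *finitely ambiguous* if this holds for some $k$, and such a $k$ can then be computed.

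### 2.2. Classical results

**Semilinear sets** [8, 10]. A Presburger-definable subset of $\mathbb N^n$ is effectively a finite union of sets $x_0+M\mathbb N^{n'}$. Here $x_0$ and $M$ have entries in $\mathbb N$, and the columns of $M$ are linearly independent.

**Kronecker's theorem** [12, Corollary 2.8]. Let $C$ be a convex cone with rational hull $W$. For every $p\in\mathbb Z^n+W$, the set $p+C$ comes arbitrarily close to $\mathbb Z^n$.

**Hoffman's bound** [9]. For a fixed real matrix $M$, the distance from $x$ to the cone $\{v:Mv\le0\}$ is $O(\max(0,\max_i(Mx)_i))$.

**Lower bounds for logarithms.** For $d\ge1$, consider the following statement.

> $(\mathrm M_d)$ Given multiplicatively independent positive algebraic numbers $\xi_1,\dots,\xi_s$ and a rational $\varepsilon>0$, one can compute $N$ such that
> $$|Q(\log\xi_1,\dots,\log\xi_s)|\ge e^{-\varepsilon H(Q)}$$
> for all $Q\in\mathbb Z[X_1,\dots,X_s]$ of degree at most $d$ with $H(Q)\ge N$.

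Statement $(\mathrm M_1)$ is true: Baker's theorem gives the much stronger bound $H(Q)^{-c}$, with $c$ computable [2, Theorems 2.1 and 3.1]. Hypothesis $(\mathrm M_\infty)$ is the same statement with $d$ as part of the input. Bounds of the form $H(Q)^{-c}$ are conjectured in every degree; see [19]. We also use that multiplicative independence of algebraic numbers is decidable [15].

**Schanuel's conjecture.** This states that $\mathbb Q(y_1,\dots,y_r,e^{y_1},\dots,e^{y_r})$ has transcendence degree at least $r$ whenever the $y_i$ are linearly independent over $\mathbb Q$. It implies that the first-order theory of $(\mathbb R,+,\times,<,\exp)$ is decidable [14]. We assume it from here to the end of Section 6. We need three standard consequences.

**Lemma 5.**

(a) *Logarithms of multiplicatively independent positive algebraic numbers are algebraically independent.*

(b) *If $\lambda_1,\lambda_2\in\mathcal L$ are linearly independent over $\mathbb Q$ and $\theta\lambda_1,\theta\lambda_2\in\mathcal L$, then $\theta\in\mathbb Q$.*

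(c) *If the coordinates of a real vector $y$ span a $\mathbb Q$-subspace of dimension $r$ in $\mathbb R/\Lambda$, then $\operatorname{trdeg}_{\mathbb K}\mathbb K(y,e^y)\ge r$.*

*Proof.* Part (a) is immediate.

For (b), by (a) we may read $\lambda_1\cdot(\theta\lambda_2)=\lambda_2\cdot(\theta\lambda_1)$ as a polynomial identity in the logarithms of the primes. The linear form $\lambda_1$ does not divide $\lambda_2$, so it divides the linear form $\theta\lambda_1$.

For (c), choose $\mathbb Q$-linearly independent $\lambda_1,\dots,\lambda_s\in\Lambda$ such that $(y,e^y)$ has the same transcendence degree over $\mathbb Q(\lambda_1,\dots,\lambda_s)$ as over $\mathbb K$. Apply the conjecture to the $\lambda_i$ together with $r$ coordinates of $y$ that are independent modulo $\Lambda$. ∎

## 3. Decision problems

An *exponential sum* is a function $P(x)=\sum_ic_ie^{\gamma_i\cdot x}$ on $\mathbb R^n$, with nonzero rational coefficients $c_i$ and distinct *exponents* $\gamma_i\in\mathcal L^n$. Separating the signs, we write
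$$P=\sum_jb_j-\sum_ia_i .$$
The *positive terms* $b_j$ and the *negative terms* $a_i$ are all positive functions. Their exponents are denoted by $\beta_j$ and $\alpha_i$.

The sum has *type $(k,\ell)$* if it has at most $k$ negative and at most $\ell$ positive terms. It is *valid* if $P\ge0$ on $\mathbb N^n$. Type and validity are preserved on dividing $P$ by one of its terms. They are also preserved by a *substitution* $x=x_0+Mx'$, with entries in $\mathbb N$, followed by collecting equal exponents.

**Proposition 6** ([4, Section 5]). *Given a $k$-ambiguous $\mathcal A$ and an $\ell$-ambiguous $\mathcal B$, one can compute finitely many pairs $(A,B)$ of exponential sums, of types $(0,k)$ and $(0,\ell)$, whose values $(A(x),B(x))$ at points $x\in\mathbb N^n$ are exactly the pairs $([\![\mathcal A]\!](w),[\![\mathcal B]\!](w))$.*

*Proof.* We recall the argument. Fix $k'\le k$ and $\ell'\le\ell$. The words with exactly $k'$ accepting runs in $\mathcal A$ and exactly $\ell'$ in $\mathcal B$ form a regular language. So do these words annotated, letter by letter, with a list of those runs. Once the initial states are fixed, the probability of each run is a single term in the numbers of occurrences of the annotated letters. By Parikh's theorem these numbers range over a computable semilinear set. Substitute each of its linear components. ∎

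Thus $(k,\ell)$-containment reduces to validity for type $(k,\ell)$.

The converse reduction also holds. Given $P$, take the alphabet $\{1,\dots,n\}$ and a large integer $M$. For each term create a final state with initial probability $|c_i|/M$ and, on each letter $j$, a loop of probability $e^{\gamma_{ij}}/M$. Let the negative terms form $\mathcal A$ and the positive terms form $\mathcal B$. If $x$ is the vector of letter counts of $w$, then
$$[\![\mathcal B]\!](w)-[\![\mathcal A]\!](w)=M^{-|w|-1}P(x).$$
Neither reduction uses Schanuel's conjecture.

## 4. A procedure for validity

### 4.1. Tests and generic sequences

Fix $d\in\{1,\infty\}$ and assume $(\mathrm M_d)$. A *test* is a condition on $x\in\mathbb R^n$ of one of two kinds.

- **(T1)** $|a\cdot x|\ge N$, where $a\in\mathbb Z^n\setminus\{0\}$ and $N\in\mathbb N$.
- **(T2)** $|Q_x(\log\xi)|\ge e^{-\varepsilon H(Q_x)}$, where $\xi$ and $\varepsilon$ are as in $(\mathrm M_d)$ and $Q_x=Q_0+x_1Q_1+\dots+x_nQ_n$. The $Q_i$ are integer polynomials of degree at most $d$, and $Q_1,\dots,Q_n$ are not all zero.

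Tests can be effectively enumerated, and each is first-order expressible with $\exp$.

The integer points that fail a given test lie on finitely many computable rational hyperplanes. For (T1) this is clear. For (T2), $(\mathrm M_d)$ bounds $H(Q_x)$ at such points, and some coefficient of $Q_x$ is a nonconstant integer affine function of $x$.

**Procedure $\mathrm{Valid}_d(P)$.** If $n=0$, evaluate $P$. Otherwise run the following in parallel.

1. Enumerate $\mathbb N^n$, and return NO on finding a point where $P<0$.
2. For $m=1,2,\dots$, decide whether some $x\in\mathbb R^n_{\ge0}$ passes the first $m$ tests and has $P(x)<0$. At the first $m$ for which there is none:
   - compute the hyperplanes of these $m$ tests;
   - write their intersections with $\mathbb N^n$ as finite unions of sets $x_0+M\mathbb N^{n'}$ with $n'<n$;
   - call $\mathrm{Valid}_d$ on each sum $P(x_0+Mx')$, and return YES if all the calls do.

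Any answer is correct, by induction on $n$. To study termination, call a sequence $(x_m)$ in $\mathbb R_{\ge0}^n$ *$d$-generic for $P$* if $P(x_m)<0$ for all $m$ and each test is passed by all but finitely many $x_m$.

**Lemma 7.** *Let $\mathcal C$ be a class of exponential sums that is closed under substitution. If no valid member of $\mathcal C$ has a $d$-generic sequence, then $\mathrm{Valid}_d$ terminates on $\mathcal C$.*

*Proof.* If $P$ is not valid, the first search stops. If $P$ is valid, the second search reaches its recursive calls, since otherwise the witnesses for $m=1,2,\dots$ would form a $d$-generic sequence. Those calls return YES by induction on $n$. ∎

### 4.2. Properties of generic sequences

In Lemmas 8–11, $P$ is valid and $(x_m)$ is $d$-generic for $P$. Asymptotic notation refers to $m\to\infty$, and we pass to subsequences freely.

By (T1), every coordinate of $x_m$ tends to infinity. So any sequence of the form $x_m+O(1)$ eventually has positive coordinates. Such a shift changes each term by a factor bounded above and away from zero.

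**Lemma 8.** *Let $\Gamma$ be a real matrix such that $\Gamma x_m$ is bounded.*

(a) *The row space of $\Gamma$ contains no nonzero rational vector.*

(b) *For all $x^\circ\in\mathbb R^n$ and $\delta>0$ there are integer points $z_m=x_m+O(1)$ with $\|\Gamma(z_m-x^\circ)\|<\delta$.*

*Proof.* Part (a) follows from (T1). It says that $\ker\Gamma$ has rational hull $\mathbb R^n$.

By Kronecker's theorem, the open sets $\{x:\|\Gamma(z-x)\|<\delta\}$, for $z\in\mathbb Z^n$, therefore cover $\mathbb R^n$. Finitely many of them cover the unit cube. By translation, every $x$ lies in such a set with $\|z-x\|$ bounded independently of $x$. Apply this to points $x'_m=x_m+O(1)$ with $\Gamma x_m'=\Gamma x^\circ$. ∎

Pass to a subsequence on which the ratio of any two terms of $P$ converges in $[0,\infty]$. Call a term *leading* if its ratio to every term has a nonzero limit. Let $g$ be the sum of the leading terms, with their signs.

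**Lemma 9.** *We have $g\ge0$ on $\mathbb R^n$. There is a point $x^*$ with $g(x^*)=0$ at which the ratios of the leading terms equal their limits. In particular, there are leading terms of both signs, and $P(x_m)$ is negligible compared with each of them.*

*Proof.* Divide by a leading term. Now the leading terms have positive finite limits, and the others tend to $0$. Let the rows of $\Gamma$ be the leading exponents. Then $\Gamma x_m$ converges to some $\Gamma x^*$, and $g(x^*)=\lim P(x_m)\le0$.

If $g(x^\circ)<0$ for some $x^\circ$, then Lemma 8(b) with a small $\delta$ gives $z_m\in\mathbb N^n$ with $P(z_m)<0$ for large $m$. This contradicts validity. ∎

This is enough for the gap problem.

*Proof of Theorem 3.* Search for a word with $[\![\mathcal A]\!](w)>[\![\mathcal B]\!](w)$. In parallel, run $\mathrm{Valid}_1$ on $(1+\varepsilon)B-A$ for each pair in Proposition 6. We show that if there is no such word, then all these calls return YES.

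Apply Lemma 7 to the class of sums $(1+\varepsilon)B-A$ in which $A$ and $B$ have only positive terms and $P=B-A$ is valid. A generic sequence for such a sum is also generic for $P$. Along it, $P<-\frac{\varepsilon}{1+\varepsilon}A$, and every term of $P$ is at most $\max(A,B)=A$. This contradicts Lemma 9. ∎

For exact containment, rounding with a fixed error $\delta$ is too coarse. The next two lemmas let us prescribe some linear forms exactly.

**Lemma 10.** *Let $C\subseteq\mathbb R^n_{\ge0}$ be a convex cone with rational hull $W$. Let $\tilde P\ge P$ be continuous, with $\tilde P(x+v)\le\tilde P(x)$ for all $x$ and all $v\in C$. Then $\tilde P(p)\ge0$ for every $p\in\mathbb Z^n+W$ with positive coordinates.*

*Proof.* Suppose $\tilde P(p)<0$. Kronecker's theorem gives $z\in\mathbb Z^n$ and $v\in C$ with $z-v$ so close to $p$ that it has positive coordinates and $\tilde P(z-v)<0$. Then $z\in\mathbb N^n$ and $P(z)<0$, a contradiction. ∎

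**Lemma 11.** *Let $Z(x)=\Gamma x-\lambda$, where $\Gamma$ has entries in $\mathcal L$ and $\lambda$ has entries in $\Lambda$. Let $C\subseteq\ker\Gamma$ be a convex cone with rational hull $W$. Suppose that, for some positive $\eta_m\to0$,*
$$Z(x_m)=O(\eta_m),\qquad \operatorname{dist}(x_m,C)=O(\log(1/\eta_m)).$$
*If $d=\infty$, or if $\Gamma$ has at most two rows, then $\Gamma W=\Gamma\mathbb R^n$.*

*Proof.* Suppose not. Then there is a row vector $\mu$ such that $\mu\Gamma$ is nonzero and vanishes on $W$. Since $W$ is rational, we can take the entries of $\mu$ to be integer polynomials in logarithms of primes.

If $\Gamma$ has at most two rows, we can even take them to be integers. This is clear if a nonzero row vanishes on $W$. Otherwise $\Gamma$ has two independent rows $\gamma_1,\gamma_2$, with $\gamma_2=\theta\gamma_1$ on $W$ for some real $\theta$. The kernel of $\gamma_1$ in $W$ is a proper subspace containing $C$, so it is not rational. Hence $\gamma_1$ takes two $\mathbb Q$-linearly independent values on $W\cap\mathbb Z^n$. Lemma 5(b) gives $\theta\in\mathbb Q$, and we let $\mu$ be a multiple of $(-\theta,1)$.

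Let $\xi$ be a basis of the multiplicative group generated by the primes involved and the numbers $e^{\lambda_j}$. In either case,
$$\mu Z(x)=Q_x(\log\xi)$$
with $Q_x$ as in (T2).

For $w\in W\cap\mathbb Z^n$ we have $\sum_{i\geq 1} w_iQ_i(\log\xi)=0$. By Lemma 5(a), $\sum_{i\geq 1} w_iQ_i$ is the zero polynomial. So $Q_x$ depends only on $x$ modulo $W$, and
$$H(Q_{x_m})=O(1+\operatorname{dist}(x_m,W))=O(\log(1/\eta_m)).$$
A test (T2) with $\varepsilon$ small enough now gives $|\mu Z(x_m)|\ge\eta_m^{1/2}$ for large $m$. This contradicts $Z(x_m)=O(\eta_m)$. ∎

### 4.3. Algebraicity of critical points

Lemma 11 needs the entries of $\lambda$ to lie in $\Lambda$. The next lemma will provide this. Its use of derivations is in the style of Ax [1].

**Lemma 12.** *Let $X\subseteq\mathbb R^r$ be an affine subspace defined over $\mathbb K$, with direction space $V$. Let $c_1,\dots,c_r$ be nonzero rationals, and let $y^*$ be a critical point of $\sum c_ie^{y_i}$ on $X$ whose critical value lies in $\mathbb K$. Put*
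$$u_i=e^{y_i^*},\qquad q(v,v')=\sum_i c_iu_iv_iv_i'.$$
*Suppose that $q$ is positive definite on $V$, and that the number of positive $c_i$ is either $r$ or $\dim V$. Then every $u_i$ is algebraic.*

*Proof.* By Sylvester's law of inertia, $q$ is definite on the $q$-orthogonal complement $V^\perp$.

Let $T$ be the rational subspace annihilated by all $a\in\mathbb Z^r$ with $a\cdot y^*\in\Lambda$. Lemma 5(c) gives
$$\operatorname{trdeg}_{\mathbb K}\mathbb K(y^*,u)\ge\dim T.$$
The affine space $X\cap(y^*+T)$ is defined over $\mathbb K$, so
$$\operatorname{trdeg}_{\mathbb K}\mathbb K(y^*)\le\dim(V\cap T).$$

Let $E$ be the real vector space of vectors $(Du_i/u_i)_i$, where $D$ ranges over the $\mathbb K$-derivations $\mathbb K(u)\to\mathbb R$. Then
$$\dim E=\operatorname{trdeg}_{\mathbb K}\mathbb K(u)\ge\dim T-\dim(V\cap T).$$
If $a\cdot y^*\in\Lambda$, then $\prod u_i^{a_i}$ is algebraic and so is killed by every derivation. Hence $E\subseteq T$.

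Criticality says that the linear form $v\mapsto\sum c_iu_iv_i$ vanishes on $V$. Differentiating this for a basis of $V$ in $\mathbb K^r$ gives $E\subseteq V^\perp$. Comparing dimensions, we obtain the $q$-orthogonal decomposition
$$T=(V\cap T)\oplus E.$$
Since $q$ is definite on each summand, it is nondegenerate on $T$.

Differentiating the relation $\sum c_iu_i\in\mathbb K$ shows that the same linear form vanishes on $E$. Therefore $\sum c_iu_iv_i=0$ for every $v\in T\cap\mathbb Q^r$.

Now let $D:\mathbb Q(u)\to\mathbb R$ be any derivation. The vector $(Du_i/u_i)_i$ lies in $T$, as before. Differentiating the last equations shows that it is $q$-orthogonal to $T$, so it is zero. Thus $\mathbb Q(u)$ has no nonzero derivation, and it is algebraic over $\mathbb Q$. ∎

## 5. Decidability of containment: the case finitely ambiguous vs. 3-ambiguous

Since $(\mathrm M_1)$ is true, Theorem 1 follows from Proposition 6, Lemma 7 and the next proposition.

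**Proposition 13.** *A valid exponential sum with at most three positive terms has no 1-generic sequence.*

Suppose that $P$ and $(x_m)$ are a counterexample. Divide by a leading positive term. We may then assume that the leading positive terms are $b_1=1,b_2,\dots,b_h$. Take $g$ and $x^*$ from Lemma 9.

### 5.1. The leading terms

For each $i$ there is a probability vector $w_i$ such that
$$e_i:=\sum_jw_{ij}\beta_j-\alpha_i\ge0$$
coordinatewise. Indeed, otherwise separation gives $v\ge0$ with $\alpha_i\cdot v>\max_j\beta_j\cdot v$. We can take $v$ integral, and then $P(Mv)<0$ for large $M$.

So $a_i$ is a constant multiple of $e^{-e_i\cdot x}\prod_jb_j^{w_{ij}}$. If $a_i$ is leading, then $e_i=0$ and $w_i$ is supported in $\{1,\dots,h\}$. Its support has at least two elements, because the exponents of $P$ are distinct. Some negative term is leading, so $h\in\{2,3\}$.

Let $\Gamma$ have rows $\beta_2,\dots,\beta_h$, and put
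$$V=\Gamma\mathbb R^n,\qquad Z(x)=\Gamma(x-x^*).$$
Then $Z(x_m)\to0$. Also $g=G\circ Z$ for an analytic function $G\ge0$ on $V$ with $G(0)=0$.

**Claim 14.** *The entries of $\Gamma x^*$ lie in $\Lambda$. There are $c>0$ and an integer $D$ such that $G(y)\ge c\|y\|^D$ near $0$. If $h=2$, we can take $D=2$.*

*Proof.* First suppose that the rows of $\Gamma$ are independent, as they are when $h=2$. We use a calculation familiar from forms derived from the arithmetic–geometric inequality [18]. Write $a_i^*,b_j^*$ for the values of the leading terms at $x^*$, and set $y_1=0$. Then
$$G(y)=\sum_{j\le h}b_j^*e^{y_j}-\sum_ia_i^*e^{w_i\cdot y}.$$
The gradient vanishes at $0$, so $b_j^*=\sum_ia_i^*w_{ij}$ for $j\ge2$. The equation $G(0)=0$ gives the same for $j=1$. Hence the Hessian at $0$ is the sum of variances
$$\sum_ia_i^*\Big(\sum_jw_{ij}y_j^2-(w_i\cdot y)^2\Big).$$

This vanishes only if $y$ is constant on the support of each $w_i$. These supports cover $\{1,\dots,h\}$, since every $b_j^*$ is positive. Any two of them meet, since each has at least two elements and $h\le3$. So $y$ is constant, and $y_1=0$ forces $y=0$. The Hessian is thus positive definite, which gives $D=2$.

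Apply Lemma 12 to the nonconstant leading terms, with $X$ the image of $\mathbb R^n$ under their exponents. This space has dimension $h-1$, which is the number of positive coefficients. The critical value is $-1$. Hence each $e^{\beta_j\cdot x^*}$ with $j\le h$ is algebraic.

Now suppose that the rows are dependent. Then all leading exponents are real multiples of $\beta_2$. By Lemma 8(a), $\beta_2$ has two $\mathbb Q$-linearly independent entries. By Lemma 5(b), the multiples are therefore rational. So $g$ is a nonzero Laurent polynomial over $\mathbb Q$ in $e^{\beta_2\cdot x/M}$, for some integer $M$. Its root $e^{\beta_2\cdot x^*/M}$ is algebraic and has a finite multiplicity $D$. ∎

### 5.2. Prescribing the leading terms

Put $\eta_m=\|Z(x_m)\|$. By Claim 14 and (T2), $\eta_m>0$ for large $m$. Pass to a subsequence on which each negative term satisfies $a_i(x_m)<\eta_m^{D+1}$ either always or never. Delete the terms of the first kind, and call the result $\tilde P$. No leading term is deleted, $\tilde P\ge P$, and by Claim 14
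$$\tilde P(x_m)<\tfrac12g(x_m)\quad\text{for large }m.\tag{1}$$

Consider the cone
$$C=\{v\ge0:\ \Gamma v=0,\quad\beta_j\cdot v\le0\text{ for all }j,\quad\alpha_i\cdot v=0\text{ for all }a_i\text{ in }\tilde P\}.$$
The function $\tilde P$ is nonincreasing along $C$. At $x_m$ all terms are bounded, and the negative terms of $\tilde P$ are at least $\eta_m^{D+1}$. Hoffman's bound therefore gives $\operatorname{dist}(x_m,C)=O(\log(1/\eta_m))$.

The matrix $\Gamma$ has at most two rows. By Lemma 11, it maps the rational hull $W$ of $C$ onto $V$. Fix a linear right inverse $\iota:V\to W$. For $x\in\mathbb R^n$ and $y\in V$, define
$$p(x,y)=\lceil x\rceil+\iota\big(y-Z(\lceil x\rceil)\big)\in\mathbb Z^n+W.$$
For some constant $c_0$ we have
$$Z(p(x,y))=y,\qquad\|p(x,y)-x\|\le c_0\,(1+\|y-Z(x)\|).\tag{2}$$
To contradict Lemma 10, it suffices to find points of this form, at bounded distance from $x_m$, where $\tilde P<0$.

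### 5.3. Proof of Proposition 13

Suppose first that every positive term is leading. Then $\tilde P$ equals $g$ minus a sum of negative terms, and this sum is nonempty by (1). Since $g$ vanishes at $p(x_m,0)$, we get $\tilde P<0$ there.

Otherwise $h=2$, and there is one more positive term $s=b_3$, with $s(x_m)\to0$. Now $\sigma=Z(x)$ is a scalar, and $G(\sigma)$ has exact order $\sigma^2$ at $0$.

Consider the non-leading negative terms of $\tilde P$. If $\alpha_i-\beta_3\in\mathbb R\beta_2$, then $a_i/s$ is a function of $\sigma$, and we group $a_i$ with $s$. Let $I$ index the others. Then
$$\tilde P=G(\sigma)+s\,R(\sigma)-\sum_{i\in I}a_i,$$
where $R\le1$ is analytic. Inequality (1) becomes
$$\tfrac12G(\sigma)+s\,R(\sigma)<\sum_{i\in I}a_i\qquad\text{at }x_m.\tag{3}$$

*Case 1: $R(0)>0$.* By (3), there is $i\in I$ such that $a_i(x_m)/s(x_m)$ is bounded away from $0$ on a subsequence. Since $\alpha_i-\beta_3\notin\mathbb R\beta_2$, there is a real vector $v$ with $\beta_2\cdot v=0$ and $(\alpha_i-\beta_3)\cdot v=1$. By (2), at $p(x_m+Mv,0)$ we have $a_i/s\ge c_1e^M$, where $c_1>0$ is independent of $m$ and $M$. For a large fixed $M$, we get $\tilde P\le s-a_i<0$ there.

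*Case 2: $R(0)<0$, or $R(0)=0$ and $I\ne\emptyset$.* Then $\tilde P<0$ at $p(x_m,0)$.

*Case 3: $R(0)=0$ and $I=\emptyset$.* If $R'(0)=0$, then $sR(\sigma)=o(\sigma^2)$ at $x_m$, contrary to (3). So $R'(0)\ne0$. Put $s_m=s(x_m)$ and consider the point $p(x_m,-R'(0)s_m^2)$. There $G=O(s_m^4)$, while $sR\le-c_2s_m^3$ for a constant $c_2>0$. So $\tilde P<0$ for large $m$.

Every case contradicts Lemma 10. This proves Proposition 13 and Theorem 1. ∎

## 6. Decidability of containment: the case 2-ambiguous vs. finitely ambiguous

Theorem 2 follows from Proposition 6, Lemma 7 with $d=\infty$, and the next proposition.

**Proposition 15.** *A valid exponential sum with at most two negative terms has no $\infty$-generic sequence.*

Suppose that $P$ and $(x_m)$ are a counterexample. If every negative term were leading, Lemma 9 would give $P\ge g\ge0$ everywhere. So there are two negative terms, and exactly one is leading. After division by it,
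$$P=\sum_jb_j-1-t,$$
where $t$ is a term with exponent $\alpha$, and $t_m:=t(x_m)\to0$.

Cancellation can now occur at several successive orders in $t$. We treat one order at a time.

### 6.1. Stages

A *stage* is a set $J$ of indices of positive terms, together with integers $\rho_j\ge0$ and positive algebraic numbers $\xi_j$ for $j\in J$, satisfying the three conditions below. To state them, put
$$Z_j(x)=\log\frac{b_j(x)}{\xi_j\,t(x)^{\rho_j}}\qquad(j\in J).$$
Let $\Gamma$ be the linear part of $Z$, with rows $\beta_j-\rho_j\alpha$, and let $V=\Gamma\mathbb R^n$. Put
$$V_\rho=\{v\in V: v_j=0\text{ whenever }\rho_j<\rho\},$$
and for $\tau>0$ put
$$F_\tau(y)=\sum_{j\in J}\xi_j\tau^{\rho_j}e^{y_j},\qquad\varphi(\tau)=\inf_{y\in V}F_\tau(y).$$
The conditions are:

- **(S1)** $Z(x_m)\to0$.
- **(S2)** $\sum_{j:\rho_j=\rho}\xi_jv_j=0$ for all $\rho$ and all $v\in V_\rho$.
- **(S3)** $1+\tau-\varphi(\tau)\le O(\tau^{\rho_j+1})$ as $\tau\downarrow0$, for each $j\in J$.

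By (S1), $Z$ takes its values in $V$. Note also that $\sum_{j\in J}b_j(x)=F_{t(x)}(Z(x))$.

The empty set is a stage, with $\varphi=0$. We will show that every stage extends to a strictly larger one. This is impossible, since $P$ has finitely many terms.

**Claim 16.** *Under (S2), for small $\tau>0$ the infimum $\varphi(\tau)$ is attained at a point $\zeta(\tau)$. Both $\zeta$ and $\varphi$ extend analytically to $0$, with Taylor coefficients in $\mathbb K$, and $\zeta(0)=0$.*

*Proof.* Choose a basis of $V$, with entries in $\mathbb K$, adapted to the chain $V_0\supseteq V_1\supseteq\cdots$. Say that a basis vector $v$ has level $\rho$ if $v\in V_\rho\setminus V_{\rho+1}$. The corresponding equation for a critical point, divided by $\tau^\rho$, is
$$\sum_{j:\rho_j\ge\rho}\xi_j\tau^{\rho_j-\rho}v_je^{y_j}=0.$$
By (S2), these equations hold at $(\tau,y)=(0,0)$.

At that point, the derivative of the equation for $v$ along another basis vector $v'$ is $\sum_{j:\rho_j=\rho}\xi_jv_jv_j'$. This vanishes if $v'$ has level above $\rho$, so the Jacobian is block triangular. Each diagonal block is positive definite, because the basis vectors of level $\rho$ remain independent when restricted to the coordinates with $\rho_j=\rho$.

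The implicit function theorem gives an analytic solution $\zeta$. Its Taylor coefficients lie in $\mathbb K$, as those of the equations do. Since $F_\tau$ is convex, $\zeta(\tau)$ is a minimum, and $\varphi(\tau)=F_\tau(\zeta(\tau))$. ∎

### 6.2. Extending a stage

Fix a stage. Since $P(x_m)<0$, we have $1+t_m-\varphi(t_m)>0$. By Claim 16,
$$1+\tau-\varphi(\tau)=\kappa\tau^\nu+O(\tau^{\nu+1})\tag{4}$$
for an integer $\nu\ge0$ and a positive $\kappa\in\mathbb K$. By (S3), $\nu>\rho_j$ for every $j\in J$.

Because $\zeta(t_m)$ is a critical point, the inequality $P(x_m)<0$ can be written as
$$\sum_{j\in J}\xi_jt_m^{\rho_j}e^{\zeta_j(t_m)}\,\psi\big(Z_j(x_m)-\zeta_j(t_m)\big)+\sum_{j\notin J}b_j(x_m)<\kappa t_m^\nu+O(t_m^{\nu+1}).\tag{5}$$
Every summand on the left is nonnegative. Hence
$$Z(x_m)=O(t_m^{1/2}),\qquad b_j(x_m)=O(t_m^\nu)\quad(j\notin J).\tag{6}$$

Pass to a subsequence on which $b_j(x_m)/t_m^\nu$ converges for each $j\notin J$. Let $J'$ consist of those $j\notin J$ for which the limit is positive, and call that limit $\xi_j$. Put
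$$f=\sum_{j\in J'}b_j/t^\nu.$$
The image of an affine map is closed. So there is a point $x^\dagger$ with $Z(x^\dagger)=0$ at which $b_j/t^\nu=\xi_j$ for all $j\in J'$. By (5), $f(x^\dagger)\le\kappa$.

**Claim 17.** *If $Z(x^\circ)=0$, then $f(x^\circ)\ge\kappa$.*

*Proof.* Consider the cone
$$C=\{v\ge0:\ \alpha\cdot v=0,\quad\Gamma v=0,\quad\beta_j\cdot v\le0\text{ for all }j\},$$
and let $W$ be its rational hull. The function $P$ is nonincreasing along $C$, and Hoffman's bound gives $\operatorname{dist}(x_m,C)=O(\log(1/t_m))$. By (6) and Lemma 11, with $\eta_m=t_m^{1/2}$, the map $\Gamma$ has a linear right inverse $\iota:V\to W$.

Suppose that $f(x^\circ)<\kappa$, and fix a small $\delta>0$. Apply Lemma 8(b) to $\Gamma$ extended by the rows $\beta_j-\nu\alpha$ for $j\in J'$. This gives integer points $z_m=x_m+O(1)$ with
$$\|Z(z_m)\|<\delta,\qquad f(z_m)=f(x^\circ)+O(\delta).$$
Here and below, the constants in $O(\delta)$ are independent of $\delta$ and $m$.

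For $\tau$ in the interval $[t(z_m)/2,\,2t(z_m)]$, put
$$p(\tau)=z_m+\iota\big(\zeta(\tau)-Z(z_m)\big)\in\mathbb Z^n+W.$$
For large $m$ we have $p(\tau)=z_m+O(\delta)$. If $\delta$ is small, the continuous map $\tau\mapsto t(p(\tau))$ therefore sends the interval into itself. Let $\tau$ be a fixed point, and put $p=p(\tau)$.

Then $t(p)=\tau$ and $Z(p)=\zeta(\tau)$, so $\sum_{j\in J}b_j(p)=\varphi(\tau)$. The positive terms outside $J\cup J'$ are $o(\tau^\nu)$ at $p$. By (4),
$$P(p)=\big(f(x^\circ)-\kappa+O(\delta)+o(1)\big)\,\tau^\nu.$$
This is negative for small $\delta$ and large $m$, contrary to Lemma 10. ∎

*Proof of Proposition 15.* By Claim 17, $x^\dagger$ minimises $f$ on $\{Z=0\}$, and
$$\sum_{j\in J'}\xi_j=f(x^\dagger)=\kappa.$$
In particular, $J'\ne\emptyset$.

Let $X$ be the image of $\{Z=0\}$ under $x\mapsto(\log(b_j/t^\nu))_{j\in J'}$. This affine space is defined over $\mathbb K$, and the minimum of $\sum e^{y_j}$ on it is $\kappa\in\mathbb K$. Lemma 12, with all coefficients equal to $1$, shows that the new $\xi_j$ are algebraic.

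Set $\rho_j=\nu$ for $j\in J'$. We check that $J\cup J'$ is a stage.

- (S1) holds by construction.
- (S2) is inherited for $\rho<\nu$. For $\rho=\nu$, it says that $x^\dagger$ is a critical point of $f$ on $\{Z=0\}$.
- For (S3), let $\hat\zeta,\hat\varphi$ be given by Claim 16 for $J\cup J'$. By (4),
$$\hat\varphi(\tau)\ge\varphi(\tau)+\tau^\nu\sum_{j\in J'}\xi_je^{\hat\zeta_j(\tau)}=1+\tau+O(\tau^{\nu+1}).$$

So every stage extends to a strictly larger one. This contradiction proves Proposition 15 and Theorem 2. ∎

## 7. Hardness of the remaining cases

This section uses no unproved hypothesis. By Section 3, an algorithm for $(k,\ell)$-containment decides validity for type $(k,\ell)$. By the decomposition into linear sets, it also decides whether a sum of that type is negative somewhere on a given Presburger-definable set. Variables may range over $\mathbb Z$, since an integer is a difference of two natural numbers.

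### 7.1. Proof of Theorem 4(a)

Choose a prime $p_3\notin\{p_1,p_2\}$, and let $L=(\log p_1,\log p_2,\log p_3)$. For $z\in\mathbb Z^3$ and $m,m'\in\mathbb N$, use the cross product to define
$$y=(y_1,y_2,y_3)=L\times z+(m\log q_1,\,-m'\log q_2,\,0).$$
Put $y_4=-y_1-y_2-y_3$. The exponential sum
$$P=\sum_{i=1}^4e^{y_i}-4-9^{-m}=\sum_{i=1}^4\psi(y_i)-9^{-m}$$
has type $(2,4)$.

By Kronecker's theorem, $\mathbb Z^3+\mathbb RL$ is dense in $\mathbb R^3$. Hence $L\times\mathbb Z^3$ is dense in the plane orthogonal to $L$. In the Euclidean norm, it follows that
$$\inf_z\|y\|=\frac{|L\cdot y|}{\|L\|}=\frac{\log p_2\log q_2}{\|L\|}\,|m\omega-m'|.$$

We have $\psi(r)>1$ for $|r|\ge2$, and $r^2/4\le\psi(r)\le2r^2$ for $|r|\le2$. This gives two implications, with computable constants.

- If $P<0$, then $|m\omega-m'|=O(3^{-m})$.
- If $|m\omega-m'|<4^{-m}$, then $P\le O(16^{-m})-9^{-m}$ for some $z$.

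So we can compute $m_0\ge N$ such that, for every $m\ge m_0$,
$$\langle m\omega\rangle<4^{-m}\quad\Longrightarrow\quad P<0\text{ for some }m',z\quad\Longrightarrow\quad\langle m\omega\rangle<2^{-m}.$$
The assumed algorithm decides whether the middle condition holds for some $m\ge m_0$. For each $m$ with $N\le m<m_0$, numerical approximation certifies either $\langle m\omega\rangle<2^{-m}$ or $\langle m\omega\rangle>4^{-m}$. Together these answers distinguish the two cases. ∎

### 7.2. Proof of Theorem 4(b)

Let $M=\lceil1/\varepsilon\rceil$. For $u=\prod_{p\in S}p^{x_p}$, put $u'=\prod_{p\in S}p^{\lfloor x_p/M\rfloor}$. Then
$$u^{1/M}\prod_{p\in S}p^{-1}\le u'\le u^\varepsilon.$$
Call a triple $(u,v,w)$ as in the theorem *exceptional* if $|u-v-w|<u/u'$. Equivalently,
$$u^2+v^2+w^2+2vw-2uv-2uw-(u/u')^2<0.\tag{7}$$
The left side has type $(3,4)$ as a function of the prime exponents of $u,v,w,u'$.

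There are finitely many exceptional triples. Indeed, the inequality of the theorem holds for every $\varepsilon$ with an ineffective constant [5, 17]. Used with $1/(2M)$ in place of $\varepsilon$, it bounds $u$ on exceptional triples, and these also satisfy $v+w<2u$.

The coprime solutions of $u=v+w$ with prime factors in $S$ form a finite computable set [6]. So $u\notin\{v,w,v+w\}$ is effectively a Presburger condition on the exponents. The definition of $u'$ is one too.

By (7), for each $N$ we can therefore decide whether some exceptional triple has exponent sum at least $N$. Increase $N$ until the answer is no. This gives a computable $U\ge1$ such that $u\le U$ on all exceptional triples.

On exceptional triples, $|u-v-w|\ge1\ge u^{1-\varepsilon}/U$. On the others, $|u-v-w|\ge u/u'\ge u^{1-\varepsilon}$. Take $c=1/U$. ∎

## 8. Conclusion

Subject to Schanuel's conjecture, $(k,\ell)$-containment now stands as follows.

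| Ambiguities | Status |
|---|---|
| $k=1$ or $\ell=1$ | Decidable [4] |
| any $k$, $\ell\le3$ | Decidable (Theorem 1) |
| $k=2$, $\ell\ge4$ | Decidable under $(\mathrm M_\infty)$ (Theorem 2); an algorithm would itself certify lower bounds for quadratic forms in logarithms (Theorem 4(a)) |
| $k\ge3$, $\ell\ge4$ | Open; an algorithm would give effective bounds for sums of three $S$-units (Theorem 4(b)) |

In every row, the problem with a multiplicative gap is decidable (Theorem 3).

Inequality (7) shows where our method stops. In Sections 5 and 6, the leading terms cancel only when their ratios approach fixed algebraic numbers, and lower bounds for logarithms control that approach. By contrast, $(u-v-w)^2$ vanishes along a whole curve of ratios. Deciding the last row requires effective control of how closely points of a finitely generated multiplicative group can approach such a curve.
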